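# Factorial bounds for renormalized Yang–Mills theory with Flow Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the renormalized perturbation series of four-dimensional Euclidean Yang–Mills theory has a Borel transform with a positive radius of convergence. This holds for every compact semisimple gauge group, with the Slavnov–Taylor identities and physical renormalization conditions imposed. The radius depends neither on the number of legs nor on the momenta. The result follows from uniform bounds on the $l$-loop vertex functions by a tree amplitude times $K^l(l+X)^l$, where $X$ is a logarithm of ratios of momenta. The ultraviolet limit is reached at the rate $\Lambda_0^{-2}\log^l\Lambda_0$.

## 1 Introduction

The Flow Equations (FE) of the renormalization group [Pol] reduce perturbative renormalizability to inductive estimates. For massless SU(2) Yang–Mills theory this programme was carried out by Efremov, Guida and Kopper [EGK]. They bound the $l$-loop vertex functions by tree amplitudes times polynomials of degree $2l$ or $2l-1$ in logarithms, and they restore the Slavnov–Taylor identities (STI) with renormalization conditions at nonexceptional momenta. Fröb, Holland and Hollands [FHH] treat all semisimple groups and arbitrary composite operators. Neither work controls the growth of the constants with $l$.

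Such control is available in other theories. A bound $K^l\,l!$, that is, local existence of the Borel transform, was proved for massive $\phi^4_4$ in [CR], for massless $\phi^4_4$ in [CPR], and for QED in [FHRW]. Proofs by FE for massive $\phi_4^4$ are in [Kel, Kop]. We know of no corresponding theorem for four-dimensional Yang–Mills theory. There the STI force finite counterterms at every order, which must be estimated together with the amplitudes that they enter.

Our main result has the following features.

i) The vertex functions and the counterterms restoring the STI grow at most like $K^l\,l!$, for every compact semisimple group and every linear covariant gauge.

ii) The bounds are uniform in momentum space and contain $l$ powers of logarithms. Their tree amplitudes are dominated by those of [EGK], and are less singular at exceptional momenta.

iii) The cutoff error and the violation of the STI are $O(\Lambda_0^{-2}\log^l\Lambda_0)$. The rates in [EGK] are $\Lambda_0^{-1}\log^{2l}\Lambda_0$ and $\Lambda_0^{-1}\log^{3l}\Lambda_0$, respectively.

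Several tools are borrowed. Norms restricted to momenta below the flow parameter, and the power $\Lambda_0^{-2}$ in the scalar case, go back to [Pol]. Summable weights in the numbers of legs and loops are used as in [Kop]. Tree bounds with $l$ logarithms were stated for massless $\phi^4_4$ in [GK]. A recent account of solving the FE graph by graph is [BLM]. The scale-dependent master equation and its cohomological treatment follow [Cos, FHH].

We use a compactly supported cutoff function instead of the exponential one of [EGK]. We prove no lower bounds, and we do not determine the optimal Borel radius, as [DFR] does from below for $\phi^4_4$. Nothing is claimed about Borel summability.

Section 2 sets up the formalism and section 3 states the theorems. Section 4 proves the bounds, first for small and then for arbitrary momenta. Section 5 solves the STI with factorial estimates.

## 2 The formalism

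### 2.1 Notations

Fix a compact semisimple Lie algebra $\mathfrak g$ with an invariant scalar product, a gauge parameter $\xi\ge0$, a mass $M>0$ and an integer $W\ge5$. Fix a smooth radial function $\chi$ on $\mathbb R^4$, equal to $1$ for $|k|\le\frac12$ and to $0$ for $|k|\ge1$, and put $\chi_\Lambda(k)=\chi(k/\Lambda)$. The symbol $\lesssim$ hides constants depending only on $\mathfrak g,\xi,\chi,W$.

The fields $\Phi$ take values in $\mathfrak g$:

| field | $A_\mu$ | $c$ | $A^*_\mu$ | $c^*$ |
|---|---|---|---|---|
| dimension $d$ | 1 | 1 | 2 | 2 |
| ghost number | 0 | 1 | $-1$ | $-2$ |

Fields of odd ghost number anticommute, and functional derivatives $\delta_\Phi$ are left derivatives.

A translation invariant functional, modulo constants, is a sequence of kernels $f(p_1,\dots,p_n)$ defined on $\sum p_i=0$. Each leg carries a label, consisting of a field type and its indices. We write $D$ for the sum of the dimensions of the legs. A functional is *invariant* if it is invariant under the adjoint group and under $O(4)$, reflections included.

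Momentum derivatives are products of the operators $\partial/\partial p_{i\mu}-\partial/\partial p_{j\mu}$. We call $i$ and $j$ the *ends* of this derivative. For a list $w$ of such derivatives, $\partial^w$ is their product and $|w|$ their number. Let $\mathsf T_kf$ be the Taylor term of degree $k-D$ of $f$ at $p=0$, taken to be zero if $k<D$. It is a local functional of dimension $k$.

At ghost number zero, $D$ and the number of vector legs have the same parity. Applying $-1\in O(4)$, we find for invariant kernels of ghost number zero
$$\mathsf T_kf=0\ \text{ for odd }k,\qquad f=0\ \text{ for }n=1.\tag{2.1}$$

### 2.2 The classical action

We absorb the coupling in $\hbar$. With $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$, let
$$S=\int\Big(\tfrac14F_{\mu\nu}\cdot F_{\mu\nu}+A^*_\mu\cdot(\partial_\mu c+[A_\mu,c])-\tfrac12\,c^*\cdot[c,c]\Big).$$
Let $S_0$ be its quadratic part and $r_0=S-S_0$. For a radial Fourier multiplier $f$ and an even functional $U$ put
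$$\Delta_f=\langle\delta_A,f\delta_{A^*}\rangle+\langle\delta_c,f\delta_{c^*}\rangle,\qquad (U,V)_f=\Delta_f(UV)-(\Delta_fU)V-U\Delta_fV .$$
The bracket contains only first derivatives of $U$ and $V$. For $f=1$ it is the antibracket $(U,V)$, and $(S,S)=0$. The operators $\mathsf s=(S,\cdot)$ and $\mathsf s_0=(S_0,\cdot)$ are nilpotent and raise dimension and ghost number by one. Explicitly,
$$\mathsf s_0A=\partial c,\quad \mathsf s_0c=0,\quad \mathsf s_0A^*_\mu=(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)A_\nu,\quad \mathsf s_0c^*=\partial\cdot A^*.$$

Let $\mathcal V$ be the finite-dimensional space of invariant local functionals of ghost number $0$ and dimension $4$.

We use one external result, [BH, Theorem 2 and Corollary 2]. For semisimple $\mathfrak g$, let $a$ be a rotation invariant integrated polynomial in $A,c,A^*,c^*$ and their derivatives, of ghost number one, with $\mathsf sa=0$. Then $a$ is the sum of $\mathsf sb$, with $b$ an integrated polynomial, and of an Adler–Bardeen anomaly, which is linear in $\varepsilon_{\mu\nu\rho\sigma}$.

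**Lemma 1.** *An invariant local functional $a$ of ghost number $1$ and dimension $5$ with $\mathsf sa=0$ belongs to $\mathsf s\mathcal V$.*

**Proof.** Average the above decomposition over $O(4)$ and the adjoint group. The anomaly is odd under reflections and drops out. Then keep the part of $b$ of dimension $4$ and ghost number $0$. ∎

### 2.3 Generating functionals and Flow Equations

Let $C_{\mu\nu}(k)=k^{-2}\big(\delta_{\mu\nu}+(\xi-1)k_\mu k_\nu/k^2\big)$. Define the propagator matrix $\mathbf C$ by
$$\mathsf D_f=\tfrac12\langle\delta_\Phi,f\mathbf C\,\delta_\Phi\rangle:=\tfrac12\langle\delta_A,fC\,\delta_A\rangle+\langle\delta_{A^*_\mu},f\,\partial_\mu(-\partial^2)^{-1}\delta_c\rangle .$$
The entry of $\mathbf C$ between labels $a,b$ is homogeneous of degree $d_a+d_b-4$.

The substitution $A^*=\gamma-\partial\bar c$, $c^*=-\omega$ turns this into the gauge-fixed theory of [EGK], with antighost $\bar c$ and BRST sources $\gamma,\omega$. The second term of $\mathsf D_f$ becomes the ghost propagator. The antighost equation holds identically, since $\bar c$ and $\gamma$ enter only through $A^*$.

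We have
$$[\mathsf D_f,\mathsf s_0]=\Delta_f.\tag{2.2}$$
Indeed, the first term of $\mathsf D_f$ produces $\langle\delta_A,f\delta_{A^*}\rangle$ with the transverse projector inserted. The second produces the same expression with the longitudinal projector, together with $\langle\delta_c,f\delta_{c^*}\rangle$.

Let $M\le\Lambda_0<\infty$. Put $\mathbf C^{\Lambda\Lambda_0}=(\chi_{\Lambda_0}-\chi_\Lambda)\mathbf C$ for $\Lambda\le\Lambda_0$, and $\mathbf C^{\Lambda\Lambda_0}=0$ for $\Lambda>\Lambda_0$. A dot denotes $\partial_\Lambda$. The matrix $\dot{\mathbf C}$ is supported in $\Lambda/2\le|k|\le\Lambda$, and
$$|\partial_k^j\,\Lambda\dot{\mathbf C}_{ab}|\lesssim\Lambda^{d_a+d_b-4-j}\qquad(j\le W).\tag{2.3}$$
The FE for the connected amputated functional $L=\sum_l\hbar^lL_l^{\Lambda\Lambda_0}$ is
$$\dot L=\tfrac\hbar2\langle\delta_\Phi,\dot{\mathbf C}\,\delta_\Phi\rangle L-\tfrac12\langle\delta_\Phi L,\dot{\mathbf C}\,\delta_\Phi L\rangle.\tag{2.4}$$

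Let $r_1,r_2,\dots\in\mathcal V$ be renormalization constants, independent of $\Lambda_0$. We solve (2.4) graph by graph.

A *graph* is connected and has $n\ge1$ labelled legs. Each vertex has an order $j\ge0$ and carries the kernel of $r_j$ of the appropriate valence. The order of the graph is its number of independent cycles plus the orders of its vertices. There are finitely many graphs with given $n$ and order $l$, and none with $(n,l)=(2,0)$. **Every sum over graphs includes the weight $1/|\mathrm{Aut}\,G|$.** A *bridge* is an edge whose removal disconnects the graph.

If $G$ has no edges, $L_G$ is the kernel of its vertex. Otherwise we define recursively
$$R_G=\sum_{e\text{ not a bridge}}\int\!\frac{d^4k}{(2\pi)^4}\,\dot{\mathbf C}(k)\,L_{G\setminus e}(p,k,-k)-\sum_{e\text{ a bridge}}L_{G_1}\dot{\mathbf C}(p_e)L_{G_2},\tag{2.5}$$
$$L_G^\Lambda=\int_0^\Lambda\mathsf T_2R_G^\lambda\,d\lambda+\int_M^\Lambda\mathsf T_4R^\lambda_G\,d\lambda-\int_\Lambda^\infty(1-\mathsf T_2-\mathsf T_4)R^\lambda_G\,d\lambda .\tag{2.6}$$
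Here $G_1,G_2$ are the two sides of the bridge, and labels are contracted with the usual fermionic signs. We refer to the two parts of (2.5) as the *loop term* and the *bridge term*. Convergence of the first integral in (2.6) is proved along with Proposition 3. All $L_G$ are invariant and of ghost number zero, so (2.1) applies to them.

The sum $L_l$ over graphs of order $l$ solves (2.4). The bare interaction $L^{\Lambda_0\Lambda_0}$ is local of dimension at most $4$. The mass term vanishes at $\Lambda=0$, and $\mathsf T_4L_l^{M\Lambda_0}=r_l$.

**Lemma 2.** *If $e$ is a bridge of $G$, then $L_G=-L_{G_1}\mathbf C^{\Lambda\Lambda_0}(p_e)L_{G_2}$.*

**Proof.** By induction on the number of edges, $R_G$ is the $\Lambda$-derivative of the right side. That side vanishes near $p=0$, so $\mathsf T_kR_G=0$. It also vanishes for $\Lambda\ge\Lambda_0$. Now use (2.6). ∎

Let $\Gamma^{\Lambda\Lambda_0}=\sum_l\hbar^l\Gamma_l^{\Lambda\Lambda_0}$ be the sum over graphs without bridges. By Lemma 2 it is the reduced effective action, that is, the generating functional of the vertex functions without the free part. With $\Phi=\varphi+\mathbf C^{\Lambda\Lambda_0}\Gamma'(\varphi)$, the tree expansion gives the usual relations
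$$L'(\Phi)=\Gamma'(\varphi),\qquad L''(\Phi)=\Gamma''(\varphi)\big(1+\mathbf C^{\Lambda\Lambda_0}\Gamma''(\varphi)\big)^{-1}.\tag{2.7}$$

The STI are the equation $(S_0+\Gamma,S_0+\Gamma)=0$, or
$$\mathsf s_0\Gamma+\tfrac12(\Gamma,\Gamma)=0,\tag{2.8}$$
for $\Gamma=\Gamma^{0\infty}$ at nonexceptional momenta.

## 3 Momentum bounds

### 3.1 Weighted trees

Consider legs $I=\{1,\dots,m\}$, $m\ge2$, with dimensions $d_i$ and momenta $p_i$ of sum zero. For $\emptyset\ne J\subseteq I$ put
$$p_J=\sum_{i\in J}p_i,\qquad \bar p_J=\max_{i\in J}|p_i|,\qquad D_J=\sum_{i\in J}d_i .$$

A *tree on $J$* is a rooted binary tree with set of leaves $J$. Each node $v$ other than a leaf divides the leaves below it into two sets $J'_v,J''_v$. For $\lambda>0$ and a list $w$ of derivatives with both ends in $J$, define
$$\lambda_v=\max(\lambda,|p_{J'_v}|,|p_{J''_v}|),\qquad \theta_v=2-x_v+w_v\ge0 .$$
Here $x_v$ counts the children of $v$ that are leaves of dimension $1$, and $w_v$ counts the derivatives with one end in $J'_v$ and the other in $J''_v$. Set
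$$\Pi_{J,w}(\lambda)=\sum_{\text{trees on }J}\ \prod_v\lambda_v^{-\theta_v}\quad(|J|\ge2),\qquad \Pi_{\{i\},\emptyset}(\lambda)=\max(\lambda,|p_i|)^{2-d_i}.$$
For $|J|\geq2$ we have $\sum_v\theta_v=D_J+|w|-2$. Hence, for all $J$,
$$\Pi_{J,w}\text{ is nonincreasing on }(0,\bar p_J],\qquad \lambda^{2-D_J-|w|}\le C_{|J|}\,\Pi_{J,w}(\lambda)\ \text{ for }\lambda\ge\bar p_J.\tag{3.1}$$

Let $\eta=\min_{\emptyset\ne J\subsetneq I}|p_J|$. The momenta are *nonexceptional* if $\eta>0$. Finally put $\bar p=\max(\Lambda,\bar p_I)$, $\kappa=\max(\Lambda,\eta)$ and
$$Q^\Lambda_w(p)=\max_{\kappa\le\lambda\le\bar p}\lambda^2\,\Pi_{I,w}(\lambda),\qquad X=\Big|\log\frac{\bar p}M\Big|+\log\frac{\bar p}\kappa .$$

**Comparison with [EGK].** For $m=2$, $Q^\Lambda_w=\bar p^{\,4-D-|w|}$. For $m=3$, if $w_i$ derivatives have an end at $i$,
$$Q_w^\Lambda\le C\,\bar p^{\,4-D-|w|}\sum_i\Big(\frac{\bar p}{\Lambda+|p_i|}\Big)^{\max(0,\,w_i+d_i-2)}.$$
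For $m\ge4$, erasing the root gives a sum over unrooted trivalent trees $\tau$:
$$Q^\Lambda_w\le C_m\sum_\tau\ \prod_{v}\Big(\Lambda+\sum_{e\ni v}|p_e|\Big)^{x_v-2}\ \prod_{(i,j)\in w}\ \max_{e\in[i,j]}\frac1{\Lambda+|p_e|}.$$
Now $x_v$ counts the legs of dimension $1$ at $v$, and $[i,j]$ is the path from $i$ to $j$.

Orient $\tau$ towards an internal edge. The first product is then at most the product of $(\Lambda+|p_e|)^{-1}$ over the other internal edges and the legs of dimension $2$. This is one of the amplitudes of [EGK].

The new amplitude can be much smaller. Let $w=\emptyset$, and let one partial sum $p_J$ with $2\le|J|\le m-2$ tend to zero while the others, apart from its complement, stay away from zero. Then $Q^0_w$ stays bounded, whereas for $m\ge5$ the amplitudes of [EGK] diverge like a power.

### 3.2 Theorems

**Hypothesis RC1.** There is $K_0$ such that $|r_l|\le K_0^l\,l!$ for all $l\ge1$, in some norm on $\mathcal V$.

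**Theorem 1.** *Assume RC1. There are a constant $K$, independent of $m$, and constants $C_m$ such that*
$$|\partial^w\Gamma_l^{\Lambda\Lambda_0}(p)|\le C_m\,K^l\,(l+X)^l\,Q^\Lambda_w(p)\tag{3.2}$$
*for all $m\ge2$, all labels, all $l\ge0$, $|w|\le W$, $0<\Lambda\le\Lambda_0$, $\Lambda_0\ge M$, and all momenta.*

**Theorem 2.** *Assume RC1. The limit $\Lambda_0\to\infty$ of $\partial^w\Gamma_l^{\Lambda\Lambda_0}(p)$ exists. At nonexceptional momenta the limit $\Lambda\to0$ exists too, and the two limits commute. The bound (3.2) extends to these limits, and*
$$|\partial^w(\Gamma_l^{\Lambda\Lambda_0}-\Gamma_l^{\Lambda\infty})(p)|\le C_m\,\frac{\max(\bar p,M)^2}{\Lambda_0^2}\,K^l\Big(l+X+\log\frac{\Lambda_0}M\Big)^lQ_w^\Lambda(p).\tag{3.3}$$

The existence of the limits needs no hypothesis, since each order involves only finitely many $r_j$.

Physical renormalization conditions are specified by a linear map $\mathcal N$ with values in $\mathbb C^k$. Its components are finite linear combinations of values of kernels with at most four legs, and of their first two derivatives, at fixed nonexceptional momenta.

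**Hypothesis RC2.** The restriction of $\mathcal N$ to $\{r\in\mathcal V:\mathsf sr=0\}$ is an isomorphism onto $\mathbb C^k$.

Such maps exist, because polynomials are determined by their values at nonexceptional momenta. For $\mathfrak{su}(2)$ one may take the three free constants of [EGK], which normalize the three-gluon vertex and the two propagators.

**Theorem 3.** *Assume RC2 and let $z_1,z_2,\dots\in\mathbb C^k$ be arbitrary. There is a unique sequence $(r_l)_{l\geq1}$ for which $\Gamma^{0\infty}$ satisfies the STI (2.8) and $\mathcal N\Gamma_l^{0\infty}=z_l$ for all $l\geq1$. This sequence satisfies RC1 if and only if $|z_l|\le K_1^l\,l!$ for some $K_1$ and all $l\geq1$.*

The usual choice, $z_l=0$, is thus covered. By (3.3), at fixed nonexceptional momenta $\Gamma^{0\Lambda_0}$ violates (2.8) at order $l$ by $O(\Lambda_0^{-2}\log^l\Lambda_0)$.

**Corollary.** *If $|z_l|\le K_1^l\,l!$, then for all $m$ and all nonexceptional $p$ the Borel transform $\sum_l\Gamma_l^{0\infty}(p)\,\zeta^l/l!$ converges for $|\zeta|<1/(eK)$. For $0<\vartheta\le1$ and $|\zeta|\le\vartheta/(2eK)$ it is bounded by $2C_me^{\vartheta X}Q^0_\emptyset(p)$.*

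**Proof.** Insert $(l+X)^l\le l!\,\vartheta^{-l}e^{\vartheta(l+X)}$ in (3.2). ∎

## 4 Proof of Theorems 1 and 2

### 4.1 Norms and weights

To prove boundedness and convergence together, fix $\nu\ge M$ and two cutoffs $\Lambda_0,\Lambda_0'\ge\nu$. Regard every quantity as the pair $x=(x^{\Lambda_0},x^{\Lambda_0'})$, and put
$$|x|_\lambda=\max(|x^{\Lambda_0}|,|x^{\Lambda_0'}|)+\frac{|x^{\Lambda_0}-x^{\Lambda_0'}|}{\varpi(\lambda)},\qquad \varpi(\lambda)=\min\Big(1,\frac{\max(\lambda,M)^2}{\nu^2}\Big).$$
This norm is submultiplicative and nonincreasing in $\lambda$. For $\lambda\ge\Lambda$,
$$|x|_\Lambda\le\frac{\varpi(\lambda)}{\varpi(\Lambda)}|x|_\lambda\le\Big(\frac\lambda\Lambda\Big)^2|x|_\lambda.\tag{4.1}$$
The two matrices $\dot{\mathbf C}^\Lambda$ differ only when $\Lambda\ge\nu$. Hence (2.3) holds for the pair in the norm $|\cdot|_\Lambda$.

For kernels define
$$\|f\|_\Lambda=\max_{\text{labels}}\ \max_{|w|\le W}\ \sup_{|p_i|\le\Lambda}\Lambda^{D+|w|-4}\,|\partial^wf(p)|_\Lambda,\qquad v_{n,l}(\Lambda)=\frac1{n!}\sum_G\|L^\Lambda_G\|_\Lambda ,$$
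where $G$ runs over the graphs with $n$ legs and order $l$. For $r\in\mathcal V$ with $n$-leg kernels $r^{(n)}$, let $|r|=\max_n\|r^{(n)}\|_\Lambda/n!$. This does not depend on $\Lambda$.

Fix a real number $N\ge\max(1,\log(\nu/M))$. We estimate only the terms with $n+2l\le N$, and choose $N$ at the end. Let
$$t(\lambda)=N+\operatorname{dist}\big(\log\lambda,[\log M,\log\nu]\big).$$
We repeatedly use
$$(t+x)^l\le t^l\,e^{x/2}\qquad(t\ge N\ge2l,\ x\ge0).\tag{4.2}$$

For parameters $0<\delta\le1$ and $K>0$ put $u_0=1$ and $u_l=\delta K^l/(l+1)^2$ for $l\ge1$. Then
$$u_{l-1}\le\frac{4u_l}{\delta K},\qquad\sum_{l_1+l_2=l}u_{l_1}u_{l_2}\lesssim u_l,\qquad\sum_{\substack{l_1+l_2=l\\ l_1,l_2\ge1}}u_{l_1}u_{l_2}\lesssim\delta\,u_l.\tag{4.3}$$

Three further constants depend only on $\mathfrak g,\xi,\chi,W$. They are a small $\epsilon>0$, then $\alpha=\max(1,128|r_0|/\epsilon)$, and then a large $K_*$. The values of $\epsilon$ and $K_*$ are fixed in the next two proofs. We always assume $\delta K\ge K_*$. **In this section, constants denoted by $C$, with or without indices, do not depend on $\delta,K,N,l,\nu$ or the cutoffs.**

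Our assumption on the renormalization constants is
$$\mathrm H(l):\qquad |r_j|\le\frac\epsilon{128}\,u_jN^j\quad\text{for }1\le j\le l .$$

### 4.2 Small momenta

**Proposition 3.** *Let $n\ge2$, $n+2l\le N$ and $\Lambda>0$. Under $\mathrm H(l)$,*
$$v_{n,l}(\Lambda)\le V_{n,l}(\Lambda):=\epsilon\,\frac{\alpha^{n-2}}{n^3}\,u_l\,t(\Lambda)^l.\tag{4.4}$$
*Under $\mathrm H(l-1)$, the bridgeless graphs with at least one edge satisfy*
$$\sum_G\|L_G^\Lambda\|_\Lambda\le C_n\,u_{l-1}\,t(\Lambda)^l.\tag{4.5}$$

**Proof.** We use induction on $l$ and, for fixed $l$, on $n$. The loop term involves $(n+2,l-1)$. The bridge term involves pairs $(n_i,l_i)$ with $n_1+n_2=n+2$, $l_1+l_2=l$ and $n_i\ge2$. Since $(2,0)$ does not occur, these pairs precede $(n,l)$ and satisfy $n_i+2l_i\le N$.

*The right side of the FE.* If all external momenta are at most $\lambda$, then by the support of $\dot{\mathbf C}^\lambda$ so are all arguments of the kernels in (2.5). A derivative whose ends lie on the same side of a bridge acts on that side only. Any other derivative acts by the Leibniz rule on the three factors, and on each kernel it is again a derivative with two ends. This produces at most $3^W$ terms. By (2.3) all powers of $\lambda$ cancel in the norm.

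Summing over graphs, with $\binom n{n_1-1}$ ways to distribute the legs in the bridge term, we get
$$\frac1{n!}\sum_G\|\lambda R_G^{\rm loop}\|_\lambda\lesssim n^2v_{n+2,l-1}(\lambda)\lesssim\frac{n^2\alpha^2}{\delta K}\,\frac{V_{n,l}(\lambda)}{t(\lambda)},\tag{4.6}$$
$$\frac1{n!}\sum_G\|\lambda R_G^{\rm bridge}\|_\lambda\lesssim\sum n_1n_2\,v_{n_1,l_1}(\lambda)\,v_{n_2,l_2}(\lambda)\lesssim\epsilon\,n\,V_{n,l}(\lambda).\tag{4.7}$$
We used (4.3) and $\sum_{n_1+n_2=n+2}(n_1n_2)^{-2}\lesssim n^{-2}$.

*Irrelevant terms of dimension above six.* Put $\mathsf U=1-\mathsf T_2-\mathsf T_4-\mathsf T_6$. For $\lambda\ge\Lambda$ and $f=\lambda R_G^\lambda$,
$$\|\mathsf Uf\|_\Lambda\lesssim(\Lambda/\lambda)^{\max(3,\,n-4)-2}\,\|f\|_\lambda .$$
If $D+|w|\ge7$, then $\partial^w\mathsf Uf=\partial^wf$, and the claim follows from the definition of the norm and (4.1). Otherwise $n\le6$. By (2.1), $\mathsf Uf$ is then the Taylor remainder of order $7-D\le W$, and Taylor's formula gives the factor $(\Lambda/\lambda)^3$.

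By (4.2), $V_{n,l}(\lambda)\le(\lambda/\Lambda)^{1/2}V_{n,l}(\Lambda)$. Since $\max(3,n-4)-\frac52\ge\frac n{14}$, integration against $d\lambda/\lambda$ gains a factor $14/n$. As $n\le N\le t(\lambda)$, this part of (2.6) contributes
$$\lesssim\Big(\frac{\alpha^2}{\delta K}+\epsilon\Big)V_{n,l}(\Lambda)$$
to $v_{n,l}(\Lambda)$.

*Terms of dimension two, four and six.* These occur only for $n\le6$. The bridge term vanishes near $p=0$, so only (4.6) contributes, and its dependence on $\lambda$ is $t(\lambda)^{l-1}$. For all $\lambda,\Lambda>0$,
$$\|\mathsf T_kf\|_\Lambda\lesssim\Big(\frac\Lambda\lambda\Big)^{k-4}\max\Big(1,\frac{\varpi(\lambda)}{\varpi(\Lambda)}\Big)\|f\|_\lambda .$$

For the strictly relevant term, $k=2$, inequality (4.2) gives
$$\int_0^\Lambda(\lambda/\Lambda)^2\,t(\lambda)^{l-1}\frac{d\lambda}\lambda\le t(\Lambda)^{l-1}.$$
In particular the first integral in (2.6) converges.

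For the marginal term, $k=4$, the variable $\lambda$ lies between $M$ and $\Lambda$. There $\varpi(\lambda)\le\varpi(\Lambda)$ and $t(\lambda)\le t(\Lambda)$. The integral is at most $|\log(\Lambda/M)|\,t(\Lambda)^{l-1}\le t(\Lambda)^l$.

For $k=6$, let $\sigma(\lambda)$ be the measure of $[\Lambda,\lambda]\setminus[M,\nu]$ with respect to $d\lambda/\lambda$. Then $(\Lambda/\lambda)^2\varpi(\lambda)/\varpi(\Lambda)=e^{-2\sigma}$ and $t(\lambda)\le t(\Lambda)+\sigma$. The integral is at most
$$t(\Lambda)^{l-1}\int_\Lambda^\infty e^{-3\sigma/2}\frac{d\lambda}\lambda\le t(\Lambda)^{l-1}\Big(\log\frac\nu M+1\Big)\le2\,t(\Lambda)^l .$$

Together these three terms contribute $\lesssim\alpha^2(\delta K)^{-1}V_{n,l}(\Lambda)$.

*Conclusion.* The graph without edges exists only for $n\le4$. It contributes at most $\frac12V_{n,l}$, by $\mathrm H(l)$ if $l\ge1$ and by the choice of $\alpha$ if $l=0$. Taking $\epsilon$ small and $K_*$ large, all other contributions total at most $\frac12V_{n,l}$. This proves (4.4).

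For bridgeless graphs only the loop term is present. It is bounded by $C_nu_{l-1}t(\lambda)^{l-1}$ under $\mathrm H(l-1)$, and the same integrals give (4.5). ∎

### 4.3 Arbitrary momenta

Fix $I$, its labels and its momenta as in section 3.1, and a scale $\bar p>0$ with $\bar p\ge\bar p_I$. We follow the flow for $\lambda\le\bar p$ in the fixed norm $|\cdot|_{\bar p}$, which is dominated by $|\cdot|_\lambda$. Put
$$\hat t(\lambda)=N+|\log(\bar p/M)|+\log(\bar p/\lambda)\ \ge t(\lambda).$$
This function decreases in $\lambda$.

We consider graphs with a nonempty set $J\subseteq I$ of *hard* legs, carrying the given momenta, and $n\ge2$ *soft* legs, carrying momenta $|k_i|\le\lambda$. Such a graph is *admissible* if each side of every bridge contains a soft leg.

When an edge is cut, the two new legs are declared soft. Cutting preserves admissibility:

- If the edge is not a bridge, every newly created bridge separates the two new legs.
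- If it is a bridge, both pieces are admissible and have at least two soft legs.

Likewise, cutting an edge of a bridgeless graph gives an admissible graph with two soft legs.

Let $w$ be a list of derivatives with both ends in $J$. Define
$$y_{J,w,n,l}(\lambda)=\frac1{n!}\sum_{G\text{ admissible}}\sup\ \lambda^{D_{\rm soft}+|w'|-2}\,|\partial^{w'}\partial^wL_G^\lambda|_{\bar p}.$$
Here $G$ has order $l$, and $D_{\rm soft}\ge n$ is the total dimension of the soft legs. The supremum is over the soft labels and momenta, and over lists $w'$ of derivatives having at least one soft end, with $|w|+|w'|\le W$. It is zero if $|p_J|>n\lambda$.

**Proposition 4.** *Let $h=|J|$ and $\beta_h=(2-2^{-h})\alpha$. Assume $\mathrm H(l)$ and $h+n+2l\le N$. Then, for $0<\lambda\le\bar p$,*
$$y_{J,w,n,l}(\lambda)\le Y_{n,l}(\lambda):=C_h\,\beta_h^n\,u_l\,\hat t(\lambda)^l\,\Pi_{J,w}(\lambda).\tag{4.8}$$

**Proof.** We use induction on $h$, then on $l$, then on $n$. Constants $C'_h$ may depend on $C_1,\dots,C_{h-1}$, but not on $C_h$ or $n$.

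For $\lambda\ge\bar p_J$ all momenta are small. Proposition 3 and (3.1) give
$$y_{J,w,n,l}(\lambda)\le(n+h)^h\,V_{n+h,l}(\lambda)\,\lambda^{2-D_J-|w|}\le\frac{C'_h}{C_h}Y_{n,l}(\lambda),\tag{4.9}$$
because $\beta_h>\alpha$.

For $\lambda<\bar p_J$ we integrate $\dot L_G=R_G$ over $\lambda'\in[\lambda,\bar p_J]$, at fixed soft momenta $|k_i|\le\lambda$. By (3.1), $Y_{n,l}(\lambda')\le Y_{n,l}(\lambda)$ on this interval. Passing from the weight at $\lambda'$ to the weight at $\lambda$ gains the factor $(\lambda/\lambda')^{n-2}\le1$. The boundary term at $\bar p_J$ is controlled by (4.9). The integrand, with respect to $d\lambda'/\lambda'$, has three parts. We count them as in (4.6) and (4.7).

*(a) The loop term.* It is
$$\lesssim n^2\,y_{J,w,n+2,l-1}(\lambda')\lesssim\frac{n^2\alpha^2}{\delta K}\,\frac{Y_{n,l}(\lambda)}{\hat t(\lambda)}.$$
For $n\ge3$ the integration gives $1/(n-2)$, and $n\le\hat t$. For $n=2$ it gives $\log(\bar p_J/\lambda)\le\hat t(\lambda)$. In both cases the contribution is $\lesssim\alpha^2(\delta K)^{-1}Y_{n,l}(\lambda)$.

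*(b) Bridges with all hard legs on one side.* The other side has only small momenta. As $2\le n_1\le n$, this part is
$$\lesssim\sum n_1n_2\,y_{J,w,n_1,l_1}(\lambda')\,V_{n_2,l_2}(\lambda')\lesssim\epsilon\,n\,Y_{n,l}(\lambda).$$
Only $(n_2,l_2)\ne(2,0)$ occurs, so the induction hypothesis applies.

For $n\ge3$ the integration again gives $1/(n-2)$. For $n=2$ the bridge carries the momentum of a single soft leg, so the support of $\dot{\mathbf C}$ forces $\lambda'\le2\lambda$. In both cases the contribution is $\lesssim\epsilon\,Y_{n,l}(\lambda)$.

*(c) Bridges dividing $J$ into nonempty sets $J_1,J_2$.* Split $w$ into the lists $w_1,w_2$ internal to $J_1,J_2$ and the list $w_0$ of crossing derivatives. A crossing derivative either falls on $\dot{\mathbf C}$ or acquires a soft end, so it costs $1/\lambda'$. This part is therefore
$$\lesssim\lambda'^{-2-|w_0|}\sum n_1n_2\;y_{J_1,w_1,n_1,l_1}(\lambda')\;y_{J_2,w_2,n_2,l_2}(\lambda').$$
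It vanishes unless $|p_{J_1}|,|p_{J_2}|\le n\lambda'$.

Insert (4.8) for $J_1$ and $J_2$, and join the two trees at a new root $v$. If $J_1=\{i\}$, its factor is at most $(n\lambda')^{2-d_i}$, and similarly for $J_2$. Thus the total power of $\lambda'$ attached to the root is $\lambda'^{-\theta_v}$, at the cost of a factor $n^2$. The factors of the other nodes only increase when $\lambda'$ is replaced by $\lambda$.

With $\lambda_v=\max(\lambda,|p_{J_1}|,|p_{J_2}|)$, the integration is restricted to $\lambda'\ge\lambda_v/n$, and
$$\int_{\lambda_v/n}^{\bar p_J}\lambda'^{-\theta_v}\frac{d\lambda'}{\lambda'}\le n^{W+2}\lambda_v^{-\theta_v}.$$
This is clear for $\theta_v\ge1$. If $\theta_v=0$, both children of $v$ are leaves. Then $\lambda_v=\bar p_J$ and the integral equals $\log n$.

Summing over $J_1,J_2$ and their trees reconstructs $\Pi_{J,w}(\lambda)$. The contribution is at most
$$C'_h\,n^{W+7}\beta_{h-1}^{\,n+2}\,u_l\,\hat t(\lambda)^l\,\Pi_{J,w}(\lambda).$$
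Since $\beta_h>\beta_{h-1}$, it is at most $(C'_h/C_h)Y_{n,l}(\lambda)$ after enlarging $C'_h$.

The constants hidden in (a) and (b) do not depend on $h$. We may therefore fix $\epsilon$ and $K_*$ so that these two parts total at most $\frac12Y_{n,l}$ for every $h$. A large enough $C_h$ makes the rest at most $\frac12Y_{n,l}$. ∎

### 4.4 Vertex functions and convergence

Take $\bar p=\max(\Lambda,\bar p_I)$. Assume $l\ge1$, $\mathrm H(l-1)$ and $m+2l\le N$.

The difference $\Gamma_l-r_l$ is the sum over the bridgeless graphs with at least one edge. At the scale $\bar p$, (4.5) and (3.1) bound its derivative $\partial^w$ by $C_mu_{l-1}\hat t(\bar p)^lQ_w^\Lambda$. For $\lambda\le\bar p$, Proposition 4 gives
$$|\lambda\,\partial^w\dot\Gamma^\lambda_l|_{\bar p}\lesssim\lambda^2y_{I,w,2,l-1}(\lambda)\le C_m\,u_{l-1}\,\hat t(\lambda)^{l-1}\lambda^2\,\Pi_{I,w}(\lambda).\tag{4.10}$$

We integrate this against $d\lambda/\lambda$ over $[\Lambda,\bar p]$. On $[\kappa,\bar p]$ we have $\lambda^2\Pi_{I,w}\le Q_w^\Lambda$, and the integration costs $\log(\bar p/\kappa)\le\hat t(\kappa)$. If $\Lambda<\kappa$, then $\kappa=\eta$ and $\Pi_{I,w}$ is constant below $\kappa$. There (4.2) gives
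$$\hat t(\lambda)^{l-1}\lambda^2\Pi_{I,w}(\lambda)\le(\lambda/\kappa)^{3/2}\,\hat t(\kappa)^{l-1}Q_w^\Lambda .\tag{4.11}$$
Since $\hat t(\kappa)=N+X$, we conclude that
$$|\partial^w(\Gamma^\Lambda_l-r_l)(p)|_{\bar p}\le C_m\,u_{l-1}\,(N+X)^l\,Q_w^\Lambda(p).\tag{4.12}$$

Now assume RC1, and take $\delta=1$ and $K$ large. Since $j!\le N^j$ for $j\le N$, condition $\mathrm H(l)$ holds whenever $l\le N$. By (3.1), $|\partial^wr_l|\le Cu_lN^lQ_w^\Lambda$. This also covers $l=0$, where $\Gamma_0=r_0$.

To prove Theorem 1, take $\nu=M$, $\Lambda_0'=\Lambda_0$ and $N=m+2l$. Use
$$(m+2l+X)^l\le e^{m/2}\,2^l\,(l+X)^l,$$
and rename $2K$ as $K$.

To prove Theorem 2, take $\nu=\Lambda_0\le\Lambda_0'$ and $N=m+2l+\log(\Lambda_0/M)$. Then (4.12) is the estimate (3.3) with $\Gamma^{\Lambda\Lambda_0'}$ in place of $\Gamma^{\Lambda\infty}$. By the Cauchy criterion the ultraviolet limit exists, locally uniformly in $p$ and $\Lambda>0$, and (3.3) follows.

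Finally, (4.10) and (4.11) with $\nu=M$ show that the limit $\Lambda\to0$ exists at nonexceptional momenta, uniformly in $\Lambda_0$. Hence the two limits commute. ∎

## 5 Restoration of the STI

In this section $\Lambda_0=\infty$ and $\nu=M$, and we use units with $M=1$. By Theorem 2 and Lemma 2, the kernels of $L^\Lambda$ exist for all momenta and all $\Lambda>0$. They are of class $C^W$, satisfy the FE, and inherit the bounds of section 4.

### 5.1 Consistency conditions

Define the violation functional
$$O^\Lambda=\mathsf s_0L^\Lambda+\tfrac12(L^\Lambda,L^\Lambda)_{\chi_\Lambda}-\hbar\Delta_{\chi_\Lambda}L^\Lambda=\sum_l\hbar^lO^\Lambda_l .$$
It is invariant and has ghost number one.

With $\mathsf B=\mathsf s_0-\hbar\Delta_{\chi_\Lambda}$ we have $\mathsf Be^{-L/\hbar}=-\hbar^{-1}O\,e^{-L/\hbar}$. The FE reads $(\partial_\Lambda+\hbar\mathsf D_{\dot\chi_\Lambda})e^{-L/\hbar}=0$. By (2.2), $\mathsf B$ commutes with $\partial_\Lambda+\hbar\mathsf D_{\dot\chi_\Lambda}$. Also $\mathsf B^2=0$, because (2.2) and $\mathsf s_0^2=0$ make $\Delta_f$ anticommute with $\mathsf s_0$. Hence
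$$\dot O=\tfrac\hbar2\langle\delta_\Phi,\dot{\mathbf C}\delta_\Phi\rangle O-\langle\delta_\Phi L,\dot{\mathbf C}\delta_\Phi O\rangle,\qquad \mathsf s_0O+(L,O)_{\chi_\Lambda}-\hbar\Delta_{\chi_\Lambda}O=0.\tag{5.1}$$
The exponential only abbreviates the algebra. Each kernel in (5.1) is a finite sum of convergent integrals.

For any choice of the $r_j$, Proposition 3 and the support of $\chi_\Lambda$ give, for $|p_i|\le\Lambda$ and $|w|\le W$,
$$|\partial^wO_l^\Lambda(p)|\le\text{const}\cdot\Lambda^{5-D-|w|}(1+|\log\Lambda|)^l,\tag{5.2}$$
with a constant independent of $\Lambda$. Put $a_l=\mathsf T_5O_l^M$.

**Lemma 5.** *Suppose $O_j^\Lambda=0$ for all $j<l$ and all $\Lambda$. Then $\mathsf sa_l=0$. If $a_l=0$, then $O_l^\Lambda=0$ for all $\Lambda$.*

**Proof.** At order $l$ the second equation in (5.1) is $\mathsf s_0O_l+(L_0,O_l)_{\chi_\Lambda}=0$. Near zero momenta $\chi_\Lambda=1$, and $L_0=r_0$ by Lemma 2. So $\mathsf sO_l=0$ there. Applying $\mathsf T_6$ gives $\mathsf sa_l=0$.

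At order $l$ the first equation in (5.1) is $\dot O_l=-\langle\delta_\Phi L_0,\dot{\mathbf C}\delta_\Phi O_l\rangle$. Suppose that $O_l$ does not vanish identically, and consider a nonzero kernel with the least number of legs. Since every kernel of $L_0$ has at least three legs, this kernel is independent of $\Lambda$.

Letting $\Lambda\to\infty$ in (5.2) shows that it is a polynomial of dimension at most $5$. Letting $\Lambda\to0$ shows that its Taylor terms of dimension below $5$ vanish. It is therefore a kernel of $a_l$, and $a_l\ne0$. ∎

### 5.2 Existence of a solution

Since $\mathsf T_4L_l^M=r_l$, we have $a_0=\frac12(S,S)=0$. For $l\ge1$ we have $a_l=\mathsf sr_l+b_l$, where
$$b_l=\mathsf T_5\Big[\tfrac12\sum_{\substack{l_1+l_2=l\\ l_1,l_2\ge1}}(L^M_{l_1},L^M_{l_2})_{\chi_M}-\Delta_{\chi_M}L^M_{l-1}\Big].\tag{5.3}$$
Both $b_l$ and $\Gamma_l^{0\infty}-r_l$ depend only on $r_1,\dots,r_{l-1}$.

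By Lemma 5, $O_0=0$. Suppose that $r_1,\dots,r_{l-1}$ have been chosen so that $O_j=0$ for $j<l$. Lemma 5, applied with $r_l=0$, gives $\mathsf sb_l=0$. By Lemma 1, $b_l\in\mathsf s\mathcal V$. By RC2 the linear system
$$\mathsf sr_l=-b_l,\qquad \mathcal Nr_l=z_l-\mathcal N(\Gamma_l^{0\infty}-r_l)\tag{5.4}$$
has exactly one solution $r_l\in\mathcal V$. For this solution $a_l=0$, hence $O_l=0$.

We thus obtain a sequence $(r_l)$ for which $O^\Lambda=0$ for all $\Lambda$ and $\mathcal N\Gamma_l^{0\infty}=z_l$ for all $l\ge1$.

### 5.3 Growth of the solution

Assume $|z_l|\le K_1^l\,l!$. We show that $\delta$ and $K$ can be chosen, independently of $N$, so that $\mathrm H(l)$ holds whenever $2l+5\le N$. We argue by induction on $l$ at fixed $N$. Constants $C$ may now depend on $\mathcal N$, but not on $\delta,K,N,l$.

Assume $\mathrm H(l-1)$. Formula (5.3) involves only kernels of order less than $l$ with at most seven legs, at momenta at most $M$. Since $t(M)=N$, Proposition 3 and (4.3) give
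$$|b_l|\le C\Big(\delta+\frac1{\delta K}\Big)u_lN^l .$$
At the fixed momenta entering $\mathcal N$, estimates (4.12) and (4.2) give
$$|\mathcal N(\Gamma_l^{0\infty}-r_l)|\le Cu_{l-1}N^l\le\frac C{\delta K}\,u_lN^l .$$
Finally $u_l\ge\delta(K/4)^l$. Hence, for $K\ge4K_1$,
$$|z_l|\le\frac{4K_1}{\delta K}\,u_lN^l .$$

The map $(\mathsf s,\mathcal N)$ is injective on the finite-dimensional space $\mathcal V$. So (5.4) implies
$$|r_l|\le C\Big(\delta+\frac{1+K_1}{\delta K}\Big)u_lN^l .$$
Choose first $\delta$ small and then $K$ large, so that the prefactor is at most $\epsilon/128$. This proves $\mathrm H(l)$.

The sequence $(r_l)$ does not depend on $N$. Taking $N=2l+5\le7l$ gives $|r_l|\le(7eK)^l\,l!$, which is RC1. Conversely, RC1 implies a factorial bound on $z_l=\mathcal N\Gamma_l^{0\infty}$ by Theorems 1 and 2.

### 5.4 Removal of the infrared cutoff

It remains to derive (2.8) from $O^\Lambda=0$. Let $U$ be an even linear functional. Applying (2.2) to $U^2/2$ gives
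$$(\mathsf s_0U)(\varphi+f\mathbf C\,U')=(\mathsf s_0U)(\varphi)+\tfrac12(U,U)_f .$$
Take $f=1-\chi_\Lambda$, and let $U$ be the linearization of $\Gamma^\Lambda$ at $\varphi$. By (2.7), $U$ is also the linearization of $L^\Lambda$ at $\Phi$. Therefore
$$\mathsf s_0L(\Phi)=\mathsf s_0\Gamma(\varphi)+\tfrac12(\Gamma,\Gamma)_{1-\chi_\Lambda}(\varphi),\qquad (L,L)_{\chi_\Lambda}(\Phi)=(\Gamma,\Gamma)_{\chi_\Lambda}(\varphi),$$
and $O^\Lambda=0$ becomes
$$\mathsf s_0\Gamma^\Lambda+\tfrac12(\Gamma^\Lambda,\Gamma^\Lambda)=\hbar\,(\Delta_{\chi_\Lambda}L^\Lambda)(\Phi).\tag{5.5}$$

We expand in $\varphi$ and evaluate the kernels at fixed nonexceptional momenta. By (2.7), the right side is a sum over chains of vertex functions, that is, over admissible graphs with two soft legs. These two legs have total dimension $3$ and are integrated against $\chi_\Lambda$. At order $l$, Proposition 4 bounds the result by a constant times
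$$\Lambda^3\,y_{I,\emptyset,2,l-1}(\Lambda)=O\big(\Lambda^3|\log\Lambda|^{l-1}\big),$$
which tends to zero with $\Lambda$.

On the left side of (5.5) the one-point functions vanish, and every other vertex function is evaluated at nonexceptional momenta. By Theorem 2 we may let $\Lambda\to0$. This gives (2.8).

For uniqueness, suppose that two sequences $r$ and $\tilde r$ both yield (2.8) and the same $z_l$, and that they first differ at order $l$. Their vertex functions then agree below order $l$ and differ by $r_l-\tilde r_l$ at order $l$. Hence $\mathsf s(r_l-\tilde r_l)=0$ and $\mathcal N(r_l-\tilde r_l)=0$, contradicting RC2. This completes the proof of Theorem 3. ∎

## References

[BH] G. Barnich, M. Henneaux, Renormalization of gauge invariant operators and anomalies in Yang–Mills theory, *Phys. Rev. Lett.* 72 (1994) 1588; arXiv:hep-th/9312206.

[BLM] Y. Bruned, P. Laubie, A. Minguella, On the equivalence between the Polchinski flow and the Connes–Kreimer approaches to perturbative renormalisation, arXiv:2608.31049.

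[Cos] K. Costello, *Renormalization and Effective Field Theory*, AMS, 2011.

[CPR] C. de Calan, D. Petritis, V. Rivasseau, Local existence of the Borel transform in Euclidean massless $\Phi^4_4$, *Commun. Math. Phys.* 101 (1985) 559.

[CR] C. de Calan, V. Rivasseau, Local existence of the Borel transform in Euclidean $\Phi^4_4$, *Commun. Math. Phys.* 82 (1981) 69.

[DFR] F. David, J. Feldman, V. Rivasseau, On the large order behavior of $\phi^4_4$, *Commun. Math. Phys.* 116 (1988) 215.

[EGK] A. N. Efremov, R. Guida, Ch. Kopper, Renormalization of SU(2) Yang–Mills theory with Flow Equations, arXiv:1704.06799.

[FHH] M. B. Fröb, J. Holland, S. Hollands, All-order bounds for correlation functions of gauge-invariant operators in Yang–Mills theory, *J. Math. Phys.* 57 (2016); arXiv:1511.09425.

[FHRW] J. Feldman, T. Hurd, L. Rosen, J. Wright, *QED: A Proof of Renormalizability*, Lecture Notes in Physics 312, Springer, 1988.

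[GK] R. Guida, Ch. Kopper, All-order uniform momentum bounds for the massless $\phi^4$ theory in four dimensional Euclidean space, arXiv:1103.5692.

[Kel] G. Keller, Local Borel summability of Euclidean $\Phi^4_4$: a simple proof via differential flow equations, *Commun. Math. Phys.* 161 (1994) 311.

[Kop] Ch. Kopper, On the local Borel transform of perturbation theory, *Commun. Math. Phys.* 295 (2010) 669.

[Pol] J. Polchinski, Renormalization and effective Lagrangians, *Nucl. Phys. B* 231 (1984) 269.
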